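# A sharper form of Littlewood's bound for L-functions on the critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under GRH and the Ramanujan bound, an entire L-function of degree $d$ and analytic conductor at most $C$ satisfies
$$\log|L(\tfrac12)|\le\Big(\frac{\log 2}{2b}+\frac4{b^4}\Big)\log C,\qquad\text{where } b=\log\frac{\log C}{d}-2\ge3 .$$
The same bound holds for $\zeta(\frac12+it)$ with $d=1$ and $C=t$. It improves the explicit bounds of Chandee and of Palojärvi–Simonič, and the second-order term of Carneiro–Milinovich. In a continuous model of the problem, the number $2$ in the definition of $b$ cannot be replaced by anything below $1.997$. For $\frac12<\sigma<1$, the method improves the leading constant in the upper bound for $\log|\zeta(\sigma+it)|$.

## 1. Introduction

### 1.1 Setting

An *L-function of degree $d$ satisfying GRH* means a function with the following properties.

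1. For $\Re s>1$ we have $\log L(s)=\sum_{n\ge2}a(n)/(n^s\log n)$, and the series converges absolutely.
2. There are $q\ge1$, numbers $\kappa_j$ with $\Re\kappa_j\ge0$, an integer $0\le m\le d$ and a real $t_0$ such that
$$\xi_L(s)=\big((s+it_0)(s-1+it_0)\big)^m\Big(\frac q{\pi^d}\Big)^{s/2}\prod_{j=1}^d\Gamma\Big(\frac{s+\kappa_j}2\Big)L(s)$$
is entire of order one, and $\xi_L(s)=\epsilon_L\overline{\xi_L(1-\bar s)}$ with $|\epsilon_L|=1$.
3. Every zero of $\xi_L$ has the form $\frac12+i\gamma$ with $\gamma$ real.

Throughout, $C$ is any number with
$$C\ge \frac q{\pi^d}\prod_{j=1}^d\Big|\frac14+\frac{\kappa_j}2\Big|.$$
The right side is the analytic conductor used by Chandee [Ch], whose main theorem concerns the case $m=0$.

The class is closed under $L(s)\mapsto L(s+it)$, so it suffices to bound $L$ at real points. For $L(s)=\zeta(s+it)$ with $t\ge1$, we may take $d=m=1$ and $t_0=C=t$.

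### 1.2 Previous results

Following Soundararajan [So], Chandee [Ch, Theorem 2.1] proved that for $m=0$, $\log x\ge2$ and $0.4912\ldots\le\lambda\le\frac12\log x$,
$$\log|L(\tfrac12)|\le\Re\sum_{n\le x}\frac{a(n)}{n^{\frac12+\frac\lambda{\log x}}\log n}\frac{\log (x/n)}{\log x}+\frac{1+\lambda}2\frac{\log C}{\log x}+\frac{(\lambda^2+\lambda)d}{\log^2x}+\frac{4de^{-\lambda}}{\sqrt x\log^2x}.\tag{1}$$
Under the Ramanujan conjecture she deduced that, for $\log\log C\ge10$,
$$\log|L(\tfrac12)|\le\frac38\frac{\log C}{\log\log C}+\frac{23d}{25}\frac{\log C}{(\log\log C)^2}.\tag{2}$$

For $\zeta$, Chandee and Soundararajan [CS] lowered the leading constant to $\frac12\log2$. The best subsequent results I know of are as follows. All assume RH, and we write $Y=\log\log t$.

- Carneiro and Milinovich [CM, Theorem 2] proved
$$\log|\zeta(\tfrac12+it)|\le\Big(\frac{\log2}{2Y}+\frac{\frac12\log2+\log^22}{Y^2}+\frac{2\log^22+2\log^32}{Y^3}+O(Y^{-4})\Big)\log t.\tag{3}$$
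- Palojärvi and Simonič [PS] treat the Selberg class. Their Corollary 2.1 is the explicit bound
$$\log|\zeta(\tfrac12+it)|\le\Big(\frac{\log2}{2Y}+\frac{1.455}{Y^2}\Big)\log t\qquad(Y\ge19).\tag{4}$$
- For fixed $\frac12<\sigma<1$, the bound of Carneiro and Chandee [CC], with the constant as corrected in [PS], is
$$\log|\zeta(\sigma+it)|\le\frac12\Big(1+\frac{2\sigma-1}{\sigma(1-\sigma)}+o(1)\Big)\frac{(\log t)^{2-2\sigma}}Y.\tag{5}$$
- Lamzouri, Li and Soundararajan [LLS] proved
$$|\zeta(1+it)|\le2e^{\gamma_0}\big(Y+\tfrac12-\log2+O(1/Y)\big),\tag{6}$$
where $\gamma_0$ is Euler's constant. Chirre and Molero [ChM] refined the $O$-term.

### 1.3 New results

In Theorems 1 and 2, $L$ is an L-function of degree $d$ satisfying GRH. We also assume RH for $\zeta$ and the one-sided Ramanujan bound
$$\Re\, a(n)\le d\Lambda(n)\qquad(n\ge2).\tag{7}$$
We take $C\ge1$ and put
$$R=6+\frac{\log C}d .$$
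If $m>0$, we require $|t_0|\ge10\sqrt R$. For $\zeta(s+it)$ this holds when $t\ge32$.

**Theorem 1.** *If $b=\log\big(\frac{\log C}d\big)-2\ge3$, then*
$$\log|L(\tfrac12)|\le\Big(\frac{\log2}{2b}+\frac4{b^4}\Big)\log C .$$

In particular, for $Y\ge5$,
$$\frac{\log|\zeta(\frac12+it)|}{\log t}\le\frac{\log 2}{2(Y-2)}+\frac4{(Y-2)^4}=\frac{\log2}{2Y}+\frac{\log2}{Y^2}+\frac{2\log2}{Y^3}+O(Y^{-4}).$$
The second coefficient in (3) thus drops from $0.827\ldots$ to $0.693\ldots$, and the constant $1.455$ in (4) may be replaced by $0.80$. The leading constant $\frac12\log2$ is not improved. Off the critical line, the leading constant does improve.

**Theorem 2.** *For every $\sigma\ge\frac12$,*
$$\frac1d\log|L(\sigma)|\le\Phi(\sigma):=\log|\zeta(\sigma)|+\operatorname{li}(R^{2-2\sigma})-\frac{R^{2-2\sigma}}{2\log R},$$
*where $\Phi(1)=\gamma_0+\log(2\log R)-1/(2\log R)$ is defined by continuity.*

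For fixed $\frac12<\sigma<1$ this gives
$$\log|\zeta(\sigma+it)|\le\frac12\Big(1+\frac{2\sigma-1}{1-\sigma}+o(1)\Big)\frac{(\log t)^{2-2\sigma}}Y,$$
which is stronger than (5) for every such $\sigma$. At $\sigma=1$ it replaces the constant $\frac12-\log2=-0.193\ldots$ in (6) by $-\frac12$.

The counterpart of (1) is a family of inequalities that needs neither (7) nor RH for $\zeta$. Let $\mu$ be an even, finite, nonnegative measure on $[-T,T]$, not concentrated at $0$. Put $\nu=\mu*\mu$, and for $z>0$ define
$$E(z)=\int e^{zu}\,d\mu(u),\qquad F_z(u)=\frac1{E(z)^2}\int e^{-z|u-v|}\,d\nu(v),\qquad w_z(u)=e^{-z|u|}-F_z(u).$$

**Theorem 3.** *Let $L$ be an L-function satisfying GRH, with $m=0$. For every such $\mu$,*
$$\log|L(\tfrac12)|\le\Re\sum_{2\le n\le e^{2T}}\frac{a(n)}{\sqrt n}\int_0^\infty w_z(\log n)\,dz+\frac12\int_0^\infty F_z(0)\big(\log C+d\log(1+2z)\big)\,dz .$$

For $\mu=\delta_T+\delta_{-T}$ and $x=e^{2T}$ we have $F_z(0)=2/(1+x^z)$. The last term is then at most
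$$\log2\,\frac{\log C}{\log x}+\frac{\pi^2d}{6\log^2x}.$$
This special case is an explicit form of [CM, Theorem 1] for general L-functions. The gain over [CM] comes from a different measure, $d\mu=\cosh(u/2)\,du$.

To second order, (3) says that $\log|\zeta(\frac12+it)|\le\frac{\log2}2\cdot\frac{\log t}{Y-B}$ with $B=1+\log4=2.386\ldots$. Theorem 1 gives $B=2$. The next result shows that this is nearly optimal in a natural model.

**Proposition 4.** *For every sufficiently large $R$ there is a measurable $\alpha:[0,\infty)\to[-1,1]$ with the following properties. The function*
$$\mathcal D(z)=\int_0^\infty\alpha(u)e^{u/2-zu}\,du\qquad(\Re z>\tfrac12)$$
*continues holomorphically to $\Re z>0$, satisfies $\Re\,\mathcal D<R/2$ there, and*
$$\int_0^\infty\mathcal D(z)\,dz\ge\frac{\log2}2\cdot\frac R{\log R-1.997}.$$

Here $\mathcal D(z)$ models $-\frac{L'}L(\frac12+z)$ in degree one, with the primes replaced by their mean density, and its integral models $\log|L(\frac12)|$. The bound $|\alpha|\le1$ corresponds to the Ramanujan bound. The condition $\Re\,\mathcal D<R/2$ corresponds to the inequality $\Re\,\xi_L'/\xi_L>0$ on $\Re s>\frac12$, which expresses GRH. The proposition concerns this model only and asserts nothing about actual L-functions.

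*Sources of the method.* Bounding $\Re L'/L$ through minorants of the Poisson kernel and then integrating in $\sigma$ follows [CM]. Discarding zeros by means of a positive definite test function is the method of the Odlyzko–Poitou discriminant bounds. Choosing a kernel to balance the conductor term against the prime sum is in the spirit of [Ba], [LLS] and [CMS]. The new ingredients are the choice of $\mu$ and the resulting comparison with $\zeta$ in Section 4.

*On the hypotheses.* Banks [Bn] gives an account of a recent Lean-formalized proof, by Alpöge with Claude, of RH for Dirichlet L-functions. Granting that result, our bounds for $\zeta$ and for Dirichlet L-functions are unconditional. Nothing below depends on it.

## 2. An identity for the logarithmic derivative

Write $\hat g(y)=\int g(u)e^{iyu}\,du$, $\psi=\Gamma'/\Gamma$ and $\omega_j=\frac12+\kappa_j$. For real even $g$ put
$$A_L(g)=g(0)\log\frac q{\pi^d}+\sum_{j=1}^d\frac1{2\pi}\int_{-\infty}^\infty\hat g(y)\,\Re\,\psi\Big(\frac{\omega_j+iy}2\Big)dy.$$
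We use two standard formulas; see [IK, Theorems 5.6 and 5.12] and, for $\zeta$, [CM, Section 2].

The first is the explicit formula. Suppose $g$ is real, even, continuous and compactly supported, with $\hat g(y)\ll(1+|y|)^{-2}$ in horizontal strips. Then
$$\sum_\gamma\hat g(\gamma)=2m\,\Re\,\hat g(t_0+\tfrac i2)+A_L(g)-2\sum_{n}\frac{\Re\, a(n)}{\sqrt n}g(\log n).\tag{8}$$

The second comes from the Hadamard factorization: for $z>0$ and $\sigma=\frac12+z$,
$$\Re\frac{\xi_L'}{\xi_L}(\sigma)=\sum_\gamma \frac z{z^2+\gamma^2}.$$
Let $e_z(u)=e^{-z|u|}$, so that $\hat e_z(y)=2z/(z^2+y^2)$. We use this expression for complex $y$ too. The Poisson integral formula gives $A_L(e_z)=\log(q/\pi^d)+\sum_j\Re\,\psi((\omega_j+z)/2)$. Hence the second formula reads
$$\sum_\gamma\hat e_z(\gamma)=2m\,\Re\,\hat e_z(t_0+\tfrac i2)+A_L(e_z)+2\Re\frac{L'}L(\sigma),\tag{9}$$
provided $\sigma$ is not a pole of $L$.

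**Lemma 5.** *The functions $w_z$ and $F_z$ are even, and:*

- *(a) $0\le w_z(u)\le e^{-z|u|}$, and $w_z(u)=0$ for $|u|\ge2T$;*
- *(b) $\hat F_z(y)=\dfrac{2z}{z^2+y^2}\,\dfrac{\hat\mu(y)^2}{E(z)^2}$, which is nonnegative for real $y$;*
- *(c) $e^{-z|u|}F_z(0)\le F_z(u)\le F_z(0)$.*

*Proof.* Since $E(z)^2=\int e^{zv}d\nu(v)$, for $u\ge0$ we have
$$E(z)^2w_z(u)=\int\big(e^{z(v-u)}-e^{-z|u-v|}\big)d\nu(v)=2\int_{v>u}\sinh\big(z(v-u)\big)\,d\nu(v).$$
Together with $F_z\ge0$, this gives (a). Part (b) holds because $\hat\nu=\hat\mu^2$ and $\hat\mu$ is real on the real line. In (c), the lower bound follows from $|u-v|\le|u|+|v|$, and the upper bound from (b) and Fourier inversion. ∎

By (a) and (b), we may take $g=w_z$ in (8). Subtracting the result from (9) gives
$$-2\Re\frac{L'}L(\sigma)=2\sum_n\frac{\Re\, a(n)}{\sqrt n}w_z(\log n)+A_L(F_z)+2m\,\Re\,\hat F_z(t_0+\tfrac i2)-\sum_\gamma\hat F_z(\gamma).\tag{10}$$
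At complex points, $\hat F_z$ denotes the meromorphic function in (b).

## 3. The gamma factors, and the proof of Theorem 3

The following lemma is [Ch, Lemma 2.3]. We include a short proof.

**Lemma 6.** *If $\Re s\ge\frac14$, then $\Re\,\psi(s)\le\log|s|$.*

*Proof.* Euler–Maclaurin summation gives
$$\psi(s)=\log s-\frac1{2s}-\int_0^\infty\frac{\{u\}(1-\{u\})}{(u+s)^3}\,du .$$
The integral has modulus at most $\frac14\int_0^\infty(u^2+|s|^2)^{-3/2}du=1/(4|s|^2)$. This proves the lemma for $\Re s\ge\frac12$.

For $s=\frac14+iy$, the reflection formula gives $\Re\,\psi(s+\frac12)-\Re\,\psi(s)=\pi/\cosh(2\pi y)>0$. The duplication formula then gives $\Re\,\psi(s)\le\Re\,\psi(2s)-\log2\le\log|s|$.

Finally, $\Re\,\psi(s)-\log|s|$ is harmonic on $\Re s\ge\frac14$ and tends to $0$ at infinity, so the maximum principle applies. ∎

**Lemma 7.** *We have*
$$A_L(F_z)\le F_z(0)\big(\log C+d\log(1+2z)\big),\tag{11}$$
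$$A_L(F_z)-dA_\zeta(F_z)\le F_z(0)\,(\log C+5.4\,d).\tag{12}$$

*Proof.* Let $\Re\,\omega\ge\frac12$. By Lemma 6, the mean of the two values $\Re\,\psi((\omega\pm iy)/2)$ is at most $\log|\omega/2|+\frac12\log(1+4y^2)$. Also,
$$\tfrac12\log(1+4y^2)=\int_0^\infty(1-\cos yu)\,e^{-u/2}\frac{du}u .$$
By Fourier inversion and Lemma 5(c),
$$\frac1{2\pi}\int\hat F_z(y)\,\tfrac12\log(1+4y^2)\,dy=\int_0^\infty\big(F_z(0)-F_z(u)\big)e^{-u/2}\frac{du}u\le F_z(0)\log(1+2z).$$
Since $\hat F_z$ is even and nonnegative, (11) follows.

For (12), Gauss's formula gives
$$\psi\Big(\frac{\omega+iy}2\Big)-\psi\Big(\frac\omega2\Big)=2\int_0^\infty\frac{e^{-\omega u}(1-e^{-iyu})}{1-e^{-2u}}\,du .$$
The integral of the modulus is $O(\log(2+|y|))$, so Fubini's theorem yields
$$\frac1{2\pi}\int\hat F_z(y)\,\Re\,\psi\Big(\frac{\omega+iy}2\Big)dy=F_z(0)\,\Re\,\psi\Big(\frac\omega2\Big)+2\int_0^\infty\big(F_z(0)-F_z(u)\big)\frac{\Re\, e^{-\omega u}}{1-e^{-2u}}\,du.$$
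Since $F_z(u)\le F_z(0)$, the last integral is largest at $\omega=\frac12$, which is the value belonging to $\zeta$. Using Lemma 6 again,
$$A_L(F_z)-dA_\zeta(F_z)\le F_z(0)\Big(\log C+d\big(\log\pi-\psi(\tfrac14)\big)\Big).$$
Here $\log\pi-\psi(\frac14)=\log8\pi+\gamma_0+\frac\pi2=5.372\ldots$ ∎

*Proof of Theorem 3.* In (10), discard the nonnegative sum over zeros and apply (11). Then integrate, using
$$\log|L(\sigma)|=-\int_\sigma^\infty\Re\frac{L'}L(s)\,ds,$$
and let $\sigma\downarrow\frac12$. The integrals converge because $0\le w_z(\log n)\le n^{-z}$, while $F_z(0)\le E(0)^2/E(z)^2$ decays exponentially. If $L(\frac12)=0$ there is nothing to prove. ∎

## 4. Comparison with the zeta function

In Sections 4–6 we assume the hypotheses stated before Theorem 1. Define $T$ and $\mu$ by
$$R=2(T+\sinh T),\qquad d\mu(u)=\cosh(u/2)\,\mathbf 1_{[-T,T]}(u)\,du.$$
Since $R\ge6$, we have $T>1$. Put
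$$\tau=\tanh\frac T2,\qquad Q(v)=1+e^{vT}\,\frac{\tau-v}{\tau+v}.$$
Direct integration gives
$$E(z)=\frac{2z\sinh(zT)\cosh(T/2)-\cosh(zT)\sinh(T/2)}{z^2-\frac14},\qquad E(\tfrac12)=\int\cosh\frac u2\,d\mu(u)=\frac R2.\tag{13}$$

The measure is chosen so that the conductor term and the contribution of the pole of $\zeta$ combine exactly.

**Lemma 8.** *For $z>0$ with $z\ne\frac12$, we have $Q(2z)\neq0$ and*
$$\frac R2F_z(0)-\hat F_z(\tfrac i2)=\frac R{Q(2z)}.$$

*Proof.* The function $g=e_z*\mu$ is even. It satisfies $g''-z^2g=-2z\cosh(u/2)$ on $(-T,T)$, and $g'(T)=-zg(T)$. Hence, on $[-T,T]$,
$$g(u)=\frac{2z\cosh(u/2)}{z^2-\frac14}-c\cosh(zu),\qquad c=e^{-zT}\,\frac{2z\cosh(T/2)+\sinh(T/2)}{z^2-\frac14}.$$
By (13) and Lemma 5(b),
$$E(z)^2F_z(0)=\int g\,d\mu=\frac{2z}{z^2-\frac14}\cdot\frac R2-cE(z),\qquad E(z)^2\hat F_z(\tfrac i2)=\frac{2z}{z^2-\frac14}\Big(\frac R2\Big)^2.$$
The left side of the lemma therefore equals $-Rc/(2E(z))$. Finally, (13) gives
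$$-\frac{2E(z)}{c}=\frac{(\tau-2z)e^{2zT}+\tau+2z}{\tau+2z}=Q(2z),$$
which is nonzero because $E(z)>0$. ∎

**Lemma 9.** *Let $\gamma'$ run over the ordinates of the nontrivial zeros of $\zeta$. Then*
$$d\sum_{\gamma'}\hat F_z(\gamma')+2m\,\big|\hat F_z(t_0+\tfrac i2)\big|\le0.6\,d\,F_z(0),$$
*where the second term is omitted if $m=0$.*

*Proof.* Put $K=\cosh^2(T/2)/E(z)^2$ and $P=2z/(z^2+196)$.

*A lower bound for $F_z(0)$.* On $[T-1,T]$ and on its reflection, the density of $\mu$ is at least $e^{-1/2}\cosh(T/2)$. If $u$ lies in an interval $I$ of length one, then
$$\int_Ie^{-z|u-v|}dv\ge\frac{1-e^{-z}}z\ge\frac1{1+z}.$$
Since $E(z)^2F_z(0)=\iint e^{-z|u-v|}d\mu(u)\,d\mu(v)$, we get $F_z(0)\ge2K/(e(1+z))$. Also $z(1+z)/(z^2+196)\le\frac{29}{28}$. Therefore
$$KP\le\tfrac{29}{28}\,e\,F_z(0).\tag{14}$$

*The zeros.* For real $y$, (13) and the Cauchy–Schwarz inequality give
$$\hat\mu(y)^2=E(iy)^2\le\frac{4\cosh^2(T/2)}{y^2+\frac14}.$$
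We have $|\gamma'|>14$. Under RH we also have [MV, Corollary 10.14]
$$\sum_{\gamma'}\frac1{\gamma'^2+\frac14}=2+\gamma_0-\log4\pi<0.0462.$$
Thus $\sum_{\gamma'}\hat F_z(\gamma')\le0.185\,KP$.

*The pole.* Suppose $m>0$, so that $t_0^2\ge100R\ge600$. Then
$$|z^2+(t_0+\tfrac i2)^2|\ge z^2+t_0^2-\tfrac14\ge z^2+196,$$
and
$$|\hat\mu(t_0+\tfrac i2)|=\Big|\frac{\sin t_0T}{t_0}+\frac{\sinh((1-it_0)T)}{1-it_0}\Big|\le\frac{2\cosh^2(T/2)}{|t_0|}.$$
Moreover, $4\cosh^2(T/2)=2+2\sinh T+2e^{-T}\le R+1$. Hence
$$2\,|\hat F_z(t_0+\tfrac i2)|\le\frac{2(R+1)}{t_0^2}KP\le0.024\,KP.$$

The lemma follows from (14), since $m\le d$ and $0.21\cdot\frac{29}{28}e<0.6$. ∎

**Proposition 10.** *For $\sigma>\frac12$ with $\sigma\ne1$,*
$$-\frac1d\Re\frac{L'}L(\sigma)\le-\frac{\zeta'}\zeta(\sigma)+\frac R{Q(2\sigma-1)}.$$

*Proof.* Take (10) for $L$, and subtract $d$ times (10) for $\zeta$, which has $m=1$ and $t_0=0$. The difference of the prime sums is at most $0$, by (7) and Lemma 5(a). The zeros of $L$ contribute at most $0$, by Lemma 5(b). By (12) and Lemma 9,
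$$-2\Re\frac{L'}L(\sigma)+2d\frac{\zeta'}\zeta(\sigma)\le(\log C+6d)F_z(0)-2d\,\hat F_z(\tfrac i2).$$
Since $\log C+6d=dR$, Lemma 8 finishes the proof. ∎

## 5. Proof of Theorem 2

**Lemma 11.** *Let $S(v)=R^{-v}\,\dfrac{1+v}{1-v}$. For $v>0$ with $v\ne1$,*
$$D(v):=S(v)-\frac1{Q(v)}\ge0.$$

*Proof.* Put
$$\varepsilon=e^{-T},\qquad r=\frac{1-v}{1+v},\qquad h(v)=(1+v)\int_0^Te^{(1-v)y}\,dy-e^{-vT}.$$
Since $\tau=\frac{1-\varepsilon}{1+\varepsilon}$, we have $\frac{\tau-v}{\tau+v}=\frac{r-\varepsilon}{1-\varepsilon r}$. Also $re^{vT}\varepsilon h(v)=1-\varepsilon e^{vT}-\varepsilon r$. Therefore
$$\frac{Q(v)}r=e^{vT}\,\frac{1+\varepsilon h(v)}{1-\varepsilon r}>0,\qquad\text{while}\qquad R^v=e^{vT}\big(1+\varepsilon(2T-\varepsilon)\big)^v.$$

The function $k(v)=(1-v)T-e^{-vT}+v\varepsilon$ is concave, with $k(0)=T-1>0$ and $k(1)=0$. So $k\ge0$ on $[0,1]$ and $k\le0$ on $[1,\infty)$.

If $v<1$, then $r>0$ and
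$$h(v)\ge(1+v)T-e^{-vT}=v(2T-\varepsilon)+k(v)\ge v(2T-\varepsilon).$$
Bernoulli's inequality now gives $Q(v)/r\ge R^v$.

If $v>1$, then $r<0$ and each of these inequalities reverses, giving $0<Q(v)/r\le R^v$.

In both cases $1/Q(v)\le R^{-v}/r=S(v)$. ∎

Recall that $\operatorname{li}(e^y)=\operatorname{Ei}(y)=\gamma_0+\log|y|+\sum_{j\ge1}y^j/(j\cdot j!)$. So the logarithmic singularities in $\Phi$ cancel at $\sigma=1$, and $\Phi$ is smooth on $[\frac12,\infty)$ with the stated value at $1$. Moreover, $\Phi(\sigma)\to0$ as $\sigma\to\infty$, and
$$-\Phi'(\sigma)=-\frac{\zeta'}\zeta(\sigma)+\frac\sigma{1-\sigma}R^{2-2\sigma}=-\frac{\zeta'}\zeta(\sigma)+R\,S(2\sigma-1).$$
Proposition 10 thus says that
$$-\frac1d\Re\frac{L'}L(\sigma)\le-\Phi'(\sigma)-R\,D(2\sigma-1).$$
Integrating from $\sigma$ to $\infty$ and using $D\ge0$ proves Theorem 2. ∎

Keeping the contribution of $D$ on $(0,\frac12]$, we also obtain
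$$\frac1d\log|L(\tfrac12)|\le\Phi(\tfrac12)-\frac R2\int_0^{1/2}D(v)\,dv.\tag{15}$$

## 6. Proof of Theorem 1

Put $R_0=(\log C)/d=e^{b+2}\ge e^5$, so that $R=R_0+6$. Let $\ell=\log R$ and $\beta=\ell-2$.

**Step 1: the value $\Phi(\frac12)$.** For $y>0$ define
$$\Delta(y)=e^{-y-2}\operatorname{Ei}(y+2)-\frac1{2(y+2)}-\frac1{2y}.$$
We claim that $\Delta(y)\le c_0/y^4$, where $c_0=686/243<2.824$.

Differentiation gives $\Delta'+\Delta=2/(y^2(y+2)^2)$. Hence
$$\frac d{dy}\Big(e^y\big(c_0y^{-4}-\Delta(y)\big)\Big)=\frac{e^y}{y^2(y+2)^2}\Big[c_0\Big(1-\frac{12}{y^2}-\frac{16}{y^3}\Big)-2\Big].$$
The square bracket is increasing and vanishes at $y=7$. It therefore suffices to check the claim at $y=7$. From $\operatorname{Ei}(9)=1037.878\ldots$ and $e^9=8103.08\ldots$ we get
$$\Delta(7)<\frac{1038}{8103}-\frac8{63}<0.00112<\frac{c_0}{7^4}.$$
This proves the claim. Since $|\zeta(\frac12)|=1.46035\ldots<e^{0.379}$, it follows that
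$$\Phi(\tfrac12)\le0.379+\frac R{2\beta}+\frac{c_0R}{\beta^4}.\tag{16}$$

**Step 2: the integral of $D$.** As before, let $\varepsilon=e^{-T}$. From $R=e^T+2T-\varepsilon$ and $R\ge e^5$ we get
$$0<\ell-T\le2T\varepsilon,\qquad e^T\ge R-2\ell\ge0.93R.$$
In particular, $\varepsilon\le1.08/R<0.01$ and $\tau>0.98$.

Let $\varphi(s)=s/(1+s)$. For $0\le v\le\frac12$ we have $1/Q(v)=\varphi\big(S(v)e^{\lambda(v)}\big)$, where
$$\lambda(v)=v(\ell-T)+2\operatorname{artanh}(v/\tau)-2\operatorname{artanh}v.$$
By the mean value theorem and the identity $\tau^{-1}-1=2\varepsilon/(1-\varepsilon)$,
$$0\le\lambda(v)\le2T\varepsilon v+\frac{2v(\tau^{-1}-1)}{1-(2\tau)^{-2}}\le(2\ell+6)\,\varepsilon v.$$

The function $y\mapsto\varphi(e^y)$ has derivative at most $\frac14$, so $1/Q\le\varphi(S)+\lambda/4$. Also, $s-\varphi(s)=s^2/(1+s)$ is increasing for $s>0$, and $S(v)\ge e^{-\beta v}$. Hence
$$D(v)\ge\frac{e^{-2\beta v}}{1+e^{-\beta v}}-\frac{\lambda(v)}4\qquad(0<v\le\tfrac12).$$
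The first term has integral $(1-\log2)/\beta$ over $(0,\infty)$. Its integral over $(\frac12,\infty)$ is at most $e^{-\beta}/(2\beta)=e^2/(2\beta R)$. For the second term,
$$\frac R2\int_0^{1/2}\frac{\lambda(v)}4\,dv\le\frac{1.08(\ell+3)}{32}\le\frac{\beta+5}{29}.$$
Therefore
$$\frac R2\int_0^{1/2}D(v)\,dv\ge\frac{(1-\log2)R}{2\beta}-\frac{e^2}{4\beta}-\frac{\beta+5}{29}.\tag{17}$$

**Step 3: conclusion.** Define
$$G(X)=X\Big(\frac{\log2}{2(\log X-2)}+\frac{c_0}{(\log X-2)^4}\Big).$$
Combining (15), (16) and (17),
$$\frac1d\log|L(\tfrac12)|\le G(R)+0.379+\frac{e^2}{4\beta}+\frac{\beta+5}{29}.$$
For $y=\log X-2\ge b$ we have
$$G'(X)=\frac{\log2}2\cdot\frac{y-1}{y^2}+c_0\,\frac{y-4}{y^5}\le\frac{\log2}{2b}+\frac{c_0}{5^5}.$$
Since $R=R_0+6$ and $b\le\beta\le b+0.041$, we obtain
$$\frac1d\log|L(\tfrac12)|\le R_0\Big(\frac{\log2}{2b}+\frac{c_0}{b^4}\Big)+\frac{3.93}b+0.56+\frac b{29}.$$
Finally, $R_0=e^{b+2}$ and $b^je^{-b}\le(j/e)^j$, so
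$$\frac{b^4}{R_0}\Big(\frac{3.93}b+0.56+\frac b{29}\Big)\le e^{-2}\Big(3.93\cdot1.345+0.56\cdot4.69+\frac{21.1}{29}\Big)<1.17.$$
As $c_0+1.17<4$ and $dR_0=\log C$, Theorem 1 follows. ∎

## 7. Proof of Proposition 4

Let $y_1=1.71$ and $y_2=2.42$, so that $2y_1-y_2=1$. Put
$$\delta=\log(y_2/y_1),\qquad H(v)=\frac{2y_1^{1-v}-y_2^{1-v}}{1-v}.$$
Since $2y_1y_2\delta^2=0.998\ldots<1$, for real $y$ we have
$$|H(iy)|^2=\frac{1+4y_1y_2(1-\cos\delta y)}{1+y^2}\le1.$$

**Construction.** Define $\eta(u)=1$ if $2\le e^{u/2}\le y_1R/2$, and $\eta(u)=-1$ if $y_1R/2<e^{u/2}\le y_2R/2$. Set $\eta(u)=0$ otherwise. Then
$$V(z):=\int_0^\infty\eta(u)e^{u/2-zu}\,du=R\,(R/2)^{-2z}H(2z)-\frac{2^{2-2z}}{1-2z}.$$
This function is entire and is bounded on $\Re z\ge0$. We have $|V|\le R+4$ on the imaginary axis, and hence on the whole half-plane.

Put $\theta=1-R^{-1/2}$ and $U=\theta V/R$. For large $R$ we have $|U|<1$ on $\Re z\ge0$. So
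$$\mathcal D=\frac{RU}{1+U}$$
is holomorphic there and satisfies $\Re\,\mathcal D<R/2$.

Expanding in powers of $U$ shows that $\mathcal D$ has the required integral form, with
$$\alpha=\sum_{j\ge1}(-1)^{j-1}\theta^jR^{1-j}\eta^{*j}.$$
Here $\|\eta^{*j}\|_\infty\le\|\eta\|_1^{j-1}\le(2\log R)^{j-1}$. For large $R$ the series therefore converges uniformly, and
$$|\alpha|\le\frac{\theta}{1-2R^{-1}\log R}\le1 .$$

**The integral.** For real $z\ge\frac14$, the integral defining $V$ gives $V(z)\ll R^{1/2}4^{-z}$. Hence $\int_{1/4}^\infty|\mathcal D(z)|\,dz\ll R^{1/2}$.

For $0\le v\le\frac12$, Taylor's theorem gives $2^vH(v)=e^{Bv}(1+O(v^2))$, where
$$B=1+\log2-2y_1\log y_1+y_2\log y_2=1.99705\ldots$$
Thus $U(v/2)=e^{-v(\log R-B)}(1+O(v^2))+O(R^{-1/2})$ in this range. It follows that
$$\int_0^\infty\mathcal D(z)\,dz=\frac R2\int_0^{1/2}\frac{dv}{1+e^{v(\log R-B)}}+O\Big(\frac R{\log^3R}\Big)=\frac{\log2}2\cdot\frac R{\log R-B}+O\Big(\frac R{\log^3R}\Big).$$
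Since $B>1.997$, the proposition follows. ∎

## References

- [Ba] E. Bach, *Explicit bounds for primality testing and related problems*, Math. Comp. 55 (1990).
- [Bn] W. D. Banks, *The Alpöge–Claude proof of the Riemann hypothesis*, arXiv:2612.09198.
- [CC] E. Carneiro and V. Chandee, *Bounding ζ(s) in the critical strip*, J. Number Theory 131 (2011); arXiv:1008.4970.
- [CM] E. Carneiro and M. B. Milinovich, *On Littlewood's estimate for the modulus of the zeta function on the critical line*, arXiv:2403.17803.
- [CMS] E. Carneiro, M. B. Milinovich and K. Soundararajan, *Fourier optimization and prime gaps*, Comment. Math. Helv. 94 (2019).
- [Ch] V. Chandee, *Explicit upper bounds for L-functions on the critical line*, Proc. Amer. Math. Soc. 137 (2009); arXiv:0906.4177.
- [CS] V. Chandee and K. Soundararajan, *Bounding |ζ(1/2+it)| on the Riemann hypothesis*, Bull. London Math. Soc. 43 (2011); arXiv:0908.2008.
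- [ChM] A. Chirre and B. Molero, *Explicit conditional bounds for ζ(s) at the edge of the critical strip*, arXiv:2602.06199.
- [IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS Colloquium Publications 53, 2004.
- [LLS] Y. Lamzouri, X. Li and K. Soundararajan, *Conditional bounds for the least quadratic non-residue and related problems*, Math. Comp. 84 (2015); arXiv:1309.3595.
- [MV] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I*, Cambridge University Press, 2007.
- [PS] N. Palojärvi and A. Simonič, *Conditional estimates for L-functions in the Selberg class II*, arXiv:2410.22711.
- [So] K. Soundararajan, *Moments of the Riemann zeta function*, Ann. of Math. 170 (2009).
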